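\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Polar Coding for Parallel Channels\\ under a Sum-Rate Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polar coding scheme is presented for parallel discrete memoryless channels about which the encoder knows only a lower bound $C$ on their average mutual information under a given input distribution. The channels may be asymmetric, non-binary and unordered, and their number may grow with the block length. For all $\beta,\rho>0$ with $\beta+3\rho<1$, a single code with $N$ channel uses has rate $C-N^{-\rho}$, error probability at most $\exp(-N^\beta)$ on every such set of channels, and complexity $N(\log N)^{O(1)}$. A matching converse shows that $\beta+3\rho\le 1$ is necessary for codes that begin with a layer of bounded kernels and are decoded by successive cancellation in a fixed order. The best scaling exponent of universal polar codes of this kind is therefore exactly $3$, whereas it is $2$ when the channels are known.
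\end{abstract}

\section{Introduction}

Willems and Gorokhov~\cite{WG} considered $S$ parallel channels to which the codewords are assigned by a permutation that only the receiver knows. Hof, Sason, Shamai and Tian~\cite{HSST} showed that polar codes~\cite{Arikan}, combined with MDS codes, achieve the capacity of this model. In their theorem the channels are binary-input and symmetric, $S$ is fixed, and the code is designed for the given set of channels. No bound is given on the speed at which capacity is approached. They asked whether symmetry can be dispensed with, and whether the set of channels can be replaced by a constraint on the sum of their rates.

The second question is not trivial even for $S=1$, since Ar\i kan's codes are not universal under successive cancellation (SC) decoding~\cite{HKU}. Universal polar codes were constructed by Hassani and Urbanke~\cite{HU} and by \c{S}a\c{s}o\u{g}lu and Wang~\cite{SW}. Nagarjuna and Siegel~\cite{NS} treated finite sets of asymmetric binary-input channels. Tse, Li and Chen~\cite{TLC} treated the sum-rate constraint for Gaussian channels, using their ordering by degradation. Spatially coupled codes are also universal for symmetric channels~\cite{KRU}.

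These schemes pay for universality in block length. A family of codes has scaling exponent $\mu$ if it reaches a gap $\epsilon$ to capacity at length $\epsilon^{-\mu-o(1)}$. For a known channel, large kernels attain the optimal value $\mu=2$~\cite{FHMV,GRY}. Wang and Duursma~\cite{WD} obtained gap $N^{-\rho}$ together with error probability $\exp(-N^\beta)$ in the whole optimal range $\beta+2\rho<1$. For an unknown channel, the best proved bound that we are aware of comes from the staircase of~\cite{HU}, which turns an exponent $\mu$ into $2\mu+1$. This exceeds $8$ for Ar\i kan's kernel~\cite{HAU}, and it would be $5$ even for component codes with optimal scaling. For spatially coupled codes, the value $3$ has been suggested on heuristic grounds~\cite{MHU}.

In this paper both questions of~\cite{HSST} are answered by one scheme, which attains every pair with $\beta+3\rho<1$ (Theorem~\ref{thm:main}). In particular, it has scaling exponent $3$ simultaneously on all binary-input symmetric channels of a given capacity. One would like to reach the range $\beta+2\rho<1$ of a known channel. This is shown to be impossible for polar-type codes under SC decoding in a fixed order: the bound $\beta+3\rho\le1$ holds regardless of how the code is built beyond its first layer of kernels (Theorem~\ref{thm:converse}). The converse does not apply to arbitrary decoding algorithms.

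The idea of shifting blocks in time, so that different synthetic channels are decoded together, is taken from~\cite{HU,SW}. Here it is applied at every level of a recursion with large random kernels~\cite{FHMV,GRY,WD}. The recursion is described by one finite graph that is unrolled in time, as for convolutional LDPC codes. The encoder never needs the entropy of an individual synthetic channel. It needs only the total entropy of those that are not yet polarized, and this total follows from the chain rule. The random choices are sent in a short header, in the manner of~\cite{Ahlswede,GS}. The converse combines the comparison between the erasure and the binary symmetric channel (see~\cite{Sasoglu}) with the differentiation that underlies the area theorem~\cite{MMRU}.

Section~\ref{sec:prelim} contains the model and the tools. The scheme is constructed and analyzed in Section~\ref{sec:scheme}, and the converse is proved in Section~\ref{sec:converse}. Section~\ref{sec:summary} lists what remains open.

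\section{Preliminaries}\label{sec:prelim}

\subsection{Parallel channels with a sum-rate constraint}

A message is encoded into $S$ words of length $n$ over an alphabet $\mathcal X$ of size $q$. Word $s$ is sent over a discrete memoryless channel $W_s$, whose output alphabet is finite but otherwise arbitrary. Rates are normalized by the total number $N=Sn$ of channel uses, and error probabilities are averaged over a uniform message. We write $[S]=\{1,\dots,S\}$, $\log=\log_2$, and $h$ for the binary entropy function.

\begin{definition}[\textbf{Sum-rate class}]
For a distribution $Q$ on $\mathcal X$ and $0<C\le H(Q)$, let $\mathcal W_S(Q,C)$ be the set of all tuples $(W_1,\dots,W_S)$ with
\[
\frac1S\sum_{s=1}^S I(Q,W_s)\ge C .
\]
\end{definition}

The encoder knows only $Q$ and $C$. As in~\cite{WG,HSST}, the decoder knows the tuple: it is given the transition probabilities and the numbers $I(Q,W_s)$. Complexity counts bit operations and arithmetic operations on probabilities. The class is closed under permutations, so a code for it also serves the arbitrarily-permuted model.

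When the channels are fixed and known up to their order, the following benchmark is a direct consequence of~\cite{WD}. It is not used later.

\begin{proposition}[\textbf{Channels known up to a permutation}]\label{prop:known}
Fix $W_1,\dots,W_S$ and $\beta,\rho>0$ with $\beta+2\rho<1$. There is a sequence of codes with $n\to\infty$, complexity $O(n\log n)$, rate at least $\max_Q\frac1S\sum_sI(Q,W_s)-n^{-\rho}$, and error probability at most $S!\exp(-n^\beta)$ under every permutation.
\end{proposition}

\begin{proof}
By~\cite[Theorem~1]{WD}, every discrete memoryless channel has a sequence of codes with complexity $O(n\log n)$, gap $n^{-\rho}$ and error probability $\exp(-n^\beta)$. Permute the $S$ inputs in each time slot by a fresh uniform permutation known to the receiver. This produces the same memoryless channel on $\mathcal X^S$ for every unknown permutation, and its capacity is at least $\max_Q\sum_sI(Q,W_s)$. Apply the theorem to this channel. Then fix the random choices so that the sum of the $S!$ error probabilities is at most its mean.
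\end{proof}

\subsection{Polarization by random kernels}

A \emph{source} is a pair $(X,O)$ of a bit and a discrete observation. With $p=\Pr(X=1\mid O)$, its parameters are
\[
H=\E\,h(p),\qquad Z=2\,\E\sqrt{p(1-p)},\qquad K=\E\,|1-2p| .
\]
If $P_{\rm e}$ is the error probability of the best guess of $X$ from $O$, then
\begin{equation}\label{eq:basic}
H\le Z,\qquad 1-H\le K,\qquad 2P_{\rm e}\le Z\le2\sqrt{P_{\rm e}} .
\end{equation}

A \emph{kernel} is an invertible $\ell\times\ell$ matrix $G$ over $\F_2$. It maps independent sources $(X_j,O_j)$, $j\in[\ell]$, to the $\ell$ output sources
\[
\bigl(U_i,\ (O_1,\dots,O_\ell,U_1,\dots,U_{i-1})\bigr),\qquad U=GX,
\]
whose parameters are denoted by $H_i,Z_i,K_i$. By the chain rule, a kernel preserves the sum of the entropies.

The next lemma is a version of estimates in~\cite{GRY,WD}. It is proved in the Appendix.

\begin{lemma}[\textbf{One random kernel}]\label{lem:kernel}
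Fix an integer $A\ge3$, and put $r=\lceil\ell^{1/3}\rceil$ and $w=\lceil\ell^{1/2+1/A}\rceil$. For all sufficiently large $\ell$, the following holds for i.i.d.\ inputs with parameters $H,Z,K$ and a uniformly random kernel.
\begin{enumerate}
\item If $Z\le\ell^{-3}$, then $\E Z_i\le\ell^3Z/12$ for all $i$, and $\E Z_i\le\ell^{-3A}Z/12$ for $i>r$.
\item If $K\le\ell^{-3}$, then $\E K_i\le\ell^3K/12$ for all $i$, and $\E K_i\le\ell^{-3A}K/12$ for $i\le\ell-r$.
\item $\E Z_i\le\ell^{-3A}/12$ for $i\ge\ell H+w/4$, and $\E K_i\le\ell^{-3A}/12$ for $i\le\ell H-w/4$.
\end{enumerate}
\end{lemma}

The \emph{mixture} of a list of sources is a uniformly chosen member whose index is added to the observation. Its parameters are the averages of those of the members. The following lemma compares a list with its mixture by the moment method of~\cite{SSS}.

\begin{lemma}[\textbf{Random grouping}]\label{lem:group}
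Form $B=\lfloor b/\ell\rfloor$ disjoint ordered groups of size $\ell$ uniformly at random from a list of $b$ independent sources, and apply an independent uniform kernel to each group. Fix $i$, and let $F_1,\dots,F_B$ be the resulting values of $Z_i$. Let $\mu$ be the value of $\E Z_i$ for i.i.d.\ copies of the mixture. If $\kappa$ is a positive integer with $2\kappa\ell^2\le b$, then
\[
\Pr\Bigl(\sum_jF_j>6\mu B+\kappa\Bigr)\le3^{-\kappa}.
\]
The same holds for $K_i$.
\end{lemma}

\begin{proof}
Any assignment of members to $\kappa$ given groups has probability at most $(b-\kappa\ell)^{-\kappa\ell}\le2^\kappa b^{-\kappa\ell}$. Hence the product of $\kappa$ distinct $F_j$ has mean at most $(2\mu)^\kappa$. The sum of these products over all ordered $\kappa$-tuples of distinct groups has mean at most $(2\mu B)^\kappa$. Since $0\le F_j\le1$, that sum is at least $(\sum_jF_j-\kappa)^\kappa$ whenever $\sum_jF_j\ge\kappa$. Markov's inequality completes the proof.
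\end{proof}

\subsection{Algebraic codes}

Two standard facts are used~\cite{MS}. A Reed--Solomon (RS) code of dimension $k$ can be decoded from any $b\ge k$ of its symbols if at most $(b-k)/2$ of them are wrong. A shortened binary BCH code of length $b$ corrects $e$ errors with at most $e\lceil\log(b+1)\rceil$ parity bits. With fast polynomial arithmetic, both codes are encoded and decoded in time linear in their length up to polylogarithmic factors~\cite{Justesen}.

\section{The Coding Scheme}\label{sec:scheme}

\subsection{Outline and parameters}

Consider first a kernel with two outputs whose entropies depend on the channel, while their sum does not. Start a new copy of the kernel at every time step, and spend one step on each output. At any time the decoder then faces the first output of one copy and the second output of the preceding copy. The total entropy of these two is known to the encoder.

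The scheme repeats this device at every level. A kernel of size $\ell$ leaves about $\sqrt\ell$ of its outputs undecided, so a gap $\epsilon$ requires trees of kernels that span about $\epsilon^{-2}$ channel uses. Starting and ending the transmission wastes about one such tree, which leads to $N\approx\epsilon^{-3}$. The rest of this section makes this count rigorous.

Fix $Q$, $C$, numbers $\beta,\rho>0$ with $\beta+3\rho<1$, and $\nu>\rho$. Assume that $n\ge N^\nu$. Choose $\eta>0$ with
\[
\beta+3\rho+7\eta\le1,\qquad\rho+4\eta\le\nu .
\]
Choose $A$, and then $\ell$, so large that Lemma~\ref{lem:kernel} holds and
\begin{equation}\label{eq:ell}
r\ell^{1/A}+2\le\frac w2,\qquad 4w\le\ell,\qquad\Bigl(\alpha+\frac1{3A}\Bigr)(\rho+2\eta)<\rho+3\eta,
\end{equation}
where $\alpha=\log(w+1)/\log(\ell/2w)$. This is possible because $\alpha\to(A+2)/(A-2)$ as $\ell\to\infty$. Implied constants depend only on the quantities fixed so far, and $N$ is taken sufficiently large. Put
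\begin{gather*}
\kappa=\lceil N^{\beta+\eta}\rceil,\qquad\Theta=4\ell\kappa,\qquad\Gamma=\Theta\lceil\log N\rceil^3,\\
M=\lceil N^{\beta+\rho+2\eta}\rceil,\qquad m=\lceil\log N\rceil,\qquad C'=C-N^{-\rho-\eta},\qquad H_*=M(m-C').
\end{gather*}

Non-uniform inputs are produced by Gallager's mapping~\cite{Gallager}. Let $f:\F_2^m\to\mathcal X$ map consecutive lexicographic intervals to the letters, so that the image $Q'$ of the uniform distribution satisfies $\|Q'-Q\|_1\le q/N$. The continuity bounds for $H(X)$ and $H(X\mid Y)$ depend only on $q$. Thus, uniformly in $W$,
\begin{equation}\label{eq:gallager}
|I(Q',W)-I(Q,W)|=O(N^{-1}\log N).
\end{equation}
If $Q$ is uniform on two letters, one may instead take $m=1$ and let $f$ be the identity.

\subsection{The base graph}

The base graph has nodes and wires, and every wire has a level and an integer label. A positive label marks a bit that is meant to be predictable, and a negative label marks one that is meant to be unpredictable. Label $0$ marks an undecided bit.

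There are $M$ \emph{line nodes}. Each has $m$ ordered output wires, of level $0$ and label $0$. The wires of level $t$ and label $k$ form the \emph{class} $(t,k)$, whose size is denoted by $b_{t,k}$. Put $u_t=b_{t,0}$ and $z_k=\ell^{-3|k|}$. For $t=0,1,\dots$, proceed as follows.
\begin{enumerate}
\item If $u_t<\Gamma$, set $D=t$, declare all wires of level $t$ \emph{terminal}, and stop.
\item Otherwise call the class $(t,k)$ \emph{active} if $b_{t,k}z_k\ge\Theta$. In particular, $(t,0)$ is active. The wires of the other classes are terminal.
\item Divide each active class at random into ordered groups of size $\ell$. The fewer than $\ell$ wires left over are terminal and are called \emph{spare}. Each group enters a \emph{kernel node} with an independent uniform kernel and $\ell$ ordered outputs of level $t+1$.
\item Label the outputs of a node according to the label $k$ of its inputs.
\begin{itemize}
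\item If $k>0$, the first $r$ outputs get $k-1$ and the others get $k+A$.
\item If $k<0$, the last $r$ outputs get $k+1$ and the others get $k-A$.
\item If $k=0$, the $w$ outputs whose indices are nearest to
\[
c_t=\ell\,(H_*-y_t)/u_t
\]
get $0$, the earlier ones get $-A$, and the later ones get $A$. Here $y_t$ counts the wires with a negative label that either have level $t$ or are terminal at a lower level.
\end{itemize}
\end{enumerate}
The random groups and kernels are called the \emph{wiring}. The class sizes do not depend on the wiring, and nothing in the construction depends on the channels. Let $\mathcal I$ be the set of terminal wires that have a positive label and are not spare.

Each class is given a \emph{duration}. It equals $1$ for a class that is not active, and in particular for every class of level $D$. For an active class, it is the sum of the durations of the classes of the $\ell$ outputs of one of its nodes. Let $\Lambda$ be $m$ times the duration of the class $(0,0)$.

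\begin{lemma}[\textbf{Sizes and durations}]\label{lem:sizes}
The depth is $D=O(\log N)$, the number of nonempty classes is $J=O(\log^2N)$, and $\Lambda\le N^{\rho+3\eta}$. For every $t\le D$,
\begin{equation}\label{eq:leak}
\sum_{k\ne0}b_{t,k}z_k\le\ell^{-2}u_t .
\end{equation}
\end{lemma}

\begin{proof}
Give label $k$ the weight $\phi(k)=\ell^{-|k|/A}$, and let $\Psi_t=\sum_{k\neq0}b_{t,k}\phi(k)$. By~\eqref{eq:ell}, the outputs of a node with input label $k\ne0$ have total weight at most
\[
(r\ell^{1/A}+1)\phi(k)\le(w/2-1)\phi(k).
\]
A node with input label $0$ has $w$ outputs of label $0$, and its other outputs have total weight at most $1$. If $t<D$ and $\Psi_t\le u_t$, it follows that
\[
\Psi_{t+1}\le\frac{(w/2-1)\Psi_t+u_t}{\ell}\le\frac{wu_t}{2\ell}\le w\Bigl\lfloor\frac{u_t}\ell\Bigr\rfloor\le u_{t+1},\qquad u_{t+1}\le\frac{2w}{\ell}u_t\le\frac{u_t}2 .
\]
Since $\Psi_0=0$, these bounds hold at all levels. They give $D=O(\log N)$, and they give~\eqref{eq:leak} because $z_k\le\ell^{-2}\phi(k)$ for $k\ne0$. Labels at level $t$ satisfy $|k|\le At$, so $J=O(\log^2N)$.

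Unfold the labeling rule into an $\ell$-ary tree with root $(0,0)$, whose internal vertices are active classes. The duration of $(0,0)$ is the number of leaves. The vertices at depth $t$ have total weight at most $(w+1)^t$. An active class has $z_k\ge\Theta/(mM)$, so its weight is at least $(\Theta/mM)^{1/(3A)}$. Therefore
\[
\Lambda\le m\ell\,(w+1)^D(mM/\Theta)^{1/(3A)} .
\]
From $\Theta\le u_{D-1}\le(2w/\ell)^{D-1}mM$ we get $(w+1)^{D-1}\le(mM/\Theta)^\alpha$. As $mM/\Theta\le N^{\rho+2\eta}$, the last condition in~\eqref{eq:ell} gives the bound on $\Lambda$.
\end{proof}

Suppose now that line node $j$ carries a pair $(V_j,Y_j)$, with $V_j$ uniform on $\F_2^m$. Attach to its $i$-th output the source whose bit is the $i$-th bit of $V_j$, and whose observation consists of $Y_j$ and the preceding bits. Attach to the outputs of each kernel node the sources obtained from \emph{independent} copies of its input sources. This defines $H(e)$, $Z(e)$ and $K(e)$ for every wire $e$.

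\begin{lemma}[\textbf{Universal polarization}]\label{lem:polar}
If $\sum_jH(V_j\mid Y_j)=H_*$, then
\[
\sum_{e\in\mathcal I}Z(e)\le2\Gamma
\]
with probability at least $1-\ell J3^{-\kappa}$ over the wiring. Moreover, $|\mathcal I|\ge MC'-3\Gamma$.
\end{lemma}

\begin{proof}
We show, level by level, that
\begin{equation}\label{eq:inv}
\sum_{e\in(t,k)}Z(e)\le\max\{b_{t,k}z_k,\Theta\}\quad(k>0),\qquad
\sum_{e\in(t,k)}K(e)\le\max\{b_{t,k}z_k,\Theta\}\quad(k<0).
\end{equation}
There is nothing to prove for $t=0$. Condition on the wiring that determines the sources up to level $t<D$, and assume~\eqref{eq:inv} up to that level.

By the chain rule, the entropies of the wires of level $t$ and of the terminal wires of lower levels add up to $H_*$. By~\eqref{eq:basic}, a wire with a positive label has entropy within $Z(e)$ of $0$, and one with a negative label has entropy within $K(e)$ of $1$. An inactive class thus contributes a deviation of at most $\Theta$. There are at most $\ell J$ spare wires, and each contributes at most $1$. Using~\eqref{eq:leak}, $J(\Theta+\ell)=o(\Gamma)$ and $u_t\ge\Gamma$, we obtain
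\[
\Bigl|\sum_{e\in(t,0)}H(e)-(H_*-y_t)\Bigr|\le\ell^{-2}u_t+J(\Theta+\ell)\le\frac{u_t}\ell .
\]
The entropy $\bar H$ of the mixture of the class $(t,0)$ therefore satisfies $|\ell\bar H-c_t|\le1$. The outputs of its nodes that get the label $A$ have
\[
i\ge c_t+(w-1)/2\ge\ell\bar H+w/4,
\]
and likewise those that get $-A$ have $i\le\ell\bar H-w/4$. For an active class with $k>0$ the mixture has $Z\le z_k$, and for one with $k<0$ it has $K\le z_k$.

Consider an active class and an output index with a new label $k'\ne0$. In every case, Lemma~\ref{lem:kernel} gives $\mu\le z_{k'}/12$ in Lemma~\ref{lem:group}, where $Z_i$ is used for $k'>0$ and $K_i$ for $k'<0$. Active classes have size at least $\ell^3\Theta$, so Lemma~\ref{lem:group} applies. The class $(t+1,k')$ is fed by at most two classes, and hence by at most $2\ell$ pairs of a class and an index. Unless Lemma~\ref{lem:group} fails for one of these pairs, the sum in~\eqref{eq:inv} for this class is at most
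\[
\tfrac12b_{t+1,k'}z_{k'}+2\ell\kappa=\tfrac12(b_{t+1,k'}z_{k'}+\Theta).
\]
This proves~\eqref{eq:inv} at level $t+1$. Over all levels, Lemma~\ref{lem:group} is used at most $\ell J$ times.

At level $D$, \eqref{eq:leak} gives $\sum_{k\ne0}b_{D,k}z_k<\Gamma$. Hence $\sum_{e\in\mathcal I}Z(e)\le\Gamma+J\Theta\le2\Gamma$. In the same way, the number $y_D$ of terminal wires with a negative label is at most $H_*+\Gamma+J(\Theta+\ell)$. There are $mM$ terminal wires in all, so
\[
|\mathcal I|\ge mM-y_D-u_D-\ell J\ge MC'-3\Gamma .
\]
This last inequality involves only class sizes. It holds for one wiring, and therefore for all.
\end{proof}

\subsection{Unrolling in time}

The inputs of a node in the base graph are not actually independent. Independence is obtained by using copies of the graph at different times.

Let $d(e)$ be the duration of the class of the wire $e$, also when $e$ is spare. For a node $v$ with outputs $e_1,e_2,\dots$, let $d(v)=\sum_id(e_i)$. This equals $\Lambda$ for a line node. For a kernel node it equals the duration of each input.

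For every $\tau\in\mathbb Z$, make copies $(e,\tau)$ and $(v,\tau)$ of all wires and nodes. A copy of duration $d$ has the \emph{life} $\{\tau,\dots,\tau+d-1\}$. The inputs of $(v,\tau)$ are the copies $(e,\tau)$ of the inputs of $v$. Its $i$-th output is
\[
\bigl(e_i,\ \tau+d(e_1)+\dots+d(e_{i-1})\bigr).
\]
Thus each input of a node has the same life as the node, and the lives of the outputs partition that life.

Place a pair $(V_{j,\tau},Y_{j,\tau})$ at each line copy $(j,\tau)$. The bit and the observation of every wire copy are then defined by the same recursion as before, now using the actual inputs of each node. Both are functions of the pairs at the line copies below the wire. These line copies form its \emph{support}.

\begin{lemma}[\textbf{Independence and causality}]\label{lem:time}
\leavevmode
\begin{enumerate}
\item The support of $(e,\tau)$ consists of line copies with times in $(\tau-\Lambda,\tau]$. The inputs of a node copy have disjoint supports. For fixed $\tau$, so do the copies $(e,\tau)$, $e\in\mathcal I$.
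\item The bit of a wire copy is a linear function of the bits of the terminal copies whose lives lie within its life. Every assignment of bits to the terminal copies arises from exactly one assignment of vectors to the line copies.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything below a wire that is alive at time $\tau$ is also alive at $\tau$. This gives the range of times. A node that is alive at $\tau$ has exactly one output alive at $\tau$, and a wire enters at most one node. Hence the wires that are alive at $\tau$ and have a given line copy in their support lie on a single upward path. Such a path contains at most one wire of each level and at most one terminal wire, which proves the first part. The second part follows by inverting the kernels, from level $D$ downward.
\end{proof}

Suppose that the pairs with times in $(\tau-\Lambda,\tau]$ are independent, with laws depending only on $j$. By Lemma~\ref{lem:time} and induction on the level, the copies $(e,\tau)$, $e\in\mathcal I$, are then independent sources with the laws considered in Lemma~\ref{lem:polar}.

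\subsection{Encoding}

The first $n_0=\lceil nN^{-\rho-\eta}\rceil$ uses of every channel are reserved for a header. Put
\[
a=\Bigl\lfloor\frac{n-n_0}{\lceil N^{\rho+3\eta}\rceil}\Bigr\rfloor,\qquad L=\Bigl\lfloor\frac{n-n_0}a\Bigr\rfloor,\qquad g=\Bigl\lfloor\frac{Sa}M\Bigr\rfloor,\qquad T=gL .
\]
Then $a\ge1$ and $\Lambda\le N^{\rho+3\eta}\le L=O(N^{\rho+3\eta})$. Take $a$ segments of $L$ uses from the rest of each channel, and arrange $Mg$ of these $Sa$ segments in an array with $M$ rows and $g$ columns. The choice of $\eta$ gives
\begin{equation}\label{eq:count}
ML=O(N^{1-\rho-2\eta}),\qquad MT\ge N-Sn_0-Sa-ML=N-O(N^{1-\rho-\eta}).
\end{equation}

The \emph{seed} consists of the wiring, of shifts $\sigma_{j,x}\in\mathbb Z_g$, and of dithers $\delta_{j,x}\in\F_2^m$, where $j\in[M]$ and $0\le x<L$. Ideally all of these are uniform and independent. The encoder works as follows.
\begin{enumerate}
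\item It derives the seed from the first bits of the message. With permutations generated by successive transpositions, the seed consists of $O(ML)$ choices from sets of size at most $2N$. Each choice is made by reducing a number of $3\lceil\log N\rceil$ bits modulo the size of the set. This uses $O(ML\log N)$ bits, and no seed has more than twice its ideal probability. These bits are sent in the header.
\item For each $\tau$ with $\Lambda\le\tau<T$, it encodes further message bits by a BCH code of length $|\mathcal I|$ that corrects $6\Gamma$ errors. The codeword is placed on the copies $(e,\tau)$, $e\in\mathcal I$. All other terminal copies are set to zero.
\item It inverts the kernels and obtains vectors $X_{j,\tau}\in\F_2^m$ at the line copies. By Lemma~\ref{lem:time}, these vanish unless $0\le\tau<T$.
\item For $\tau=iL+x$ with $0\le i<g$ and $0\le x<L$, it forms $V_{j,\tau}=X_{j,\tau}+\delta_{j,x}$. It sends $f(V_{j,\tau})$ in position $x$ of the segment in row $j$ and column $i+\sigma_{j,x}\pmod g$.
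\end{enumerate}

\begin{lemma}[\textbf{The header}]\label{lem:header}
There is a header code of complexity $N(\log N)^{O(1)}$ that conveys the $O(ML\log N)$ seed bits with error probability at most $e^{-\kappa}$, for every value of these bits and every tuple in $\mathcal W_S(Q,C)$.
\end{lemma}

\begin{proof}
Call a channel usable if $I(Q,W_s)\ge C/2$. At least a fraction $c=C/(2\log q)$ of the channels are usable. Suppose that all pairs of rows of a channel $W$ are within total variation distance $\epsilon$. Then $\sum_y\min_xW(y|x)\ge1-q\epsilon$, so $W$ is a degraded erasure channel and $I(Q,W)\le q\epsilon\log q$. A usable channel therefore has two inputs at distance at least $c/q$.

List all pairs in $\mathcal X^2$, each $\lceil\log N\rceil^2$ times. Send the bit $0$ as the sequence of first coordinates and the bit $1$ as the sequence of second coordinates. By the Bhattacharyya bound, the likelihood test errs with probability at most $1/N$ on a usable channel.

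Group the bits into symbols of $\lceil\log N\rceil$ bits, with each symbol on a single channel. The header holds $N_0\le N$ symbols, where $N_0=\Omega(N^{1-\rho-\eta}/\log^3N)$. Use an RS code of dimension $\lfloor cN_0/2\rfloor$, which is large enough by~\eqref{eq:count}, and discard the symbols on unusable channels. Decoding fails only if more than $cN_0/4$ of the remaining symbols are wrong. This has probability at most $2^{N_0}(\lceil\log N\rceil/N)^{cN_0/4}\le e^{-\kappa}$.
\end{proof}

\subsection{Decoding}

The decoder first recovers the seed. Let $Y_{j,\tau}$ consist of the index of the channel that carried $f(V_{j,\tau})$ and the output of that channel. Under an ideal seed, $V_{j,\tau}$ is uniform and the channel is that of a uniformly chosen segment in row $j$. So the law of $(V_{j,\tau},Y_{j,\tau})$ depends only on $j$.

The array omits only a fraction $O(N^{-\rho-2\eta})$ of the segments. Together with~\eqref{eq:gallager}, this shows that the average of $I(V_{j,\tau};Y_{j,\tau})$ over $j$ is at least $C'$. The decoder erases each $Y_{j,\tau}$ independently, with the probability that lowers this average to exactly $C'$. From now on $Y_{j,\tau}$ denotes the result, so that
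\begin{equation}\label{eq:exact}
\sum_{j=1}^MH(V_{j,\tau}\mid Y_{j,\tau})=H_* .
\end{equation}
The coin flips used here can be fixed for each tuple of channels by averaging.

By linearity, the bit that $V$ induces on a wire is the sum of the bit induced by $X$ and a known bit induced by the dithers. The decoder performs the following steps for $\tau=\Lambda,\dots,T-1$.
\begin{enumerate}
\item All terminal copies whose lives ended before $\tau$ are either zero in $X$ or already decoded. By Lemma~\ref{lem:time}, this determines every wire copy whose life has ended. In particular, the earlier outputs of every node alive at $\tau$ are known. Hence the observation of every wire alive at $\tau$ is known.
\item The posterior probabilities of the wires alive at $\tau$ are computed from level $0$ upward. A posterior is computed only once for each wire copy.
\item The most likely bit is chosen for each $(e,\tau)$, $e\in\mathcal I$. The contribution of the dithers is removed, and the BCH code is decoded.
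\end{enumerate}

\subsection{Capacity-approaching property}

\begin{theorem}[\textbf{Achievability under a sum-rate constraint}]\label{thm:main}
Fix a distribution $Q$ on $\mathcal X$, a number $0<C\le H(Q)$, numbers $\beta,\rho>0$ with $\beta+3\rho<1$, and $\nu>\rho$. For all $S$ and $n$ such that $N=Sn$ is sufficiently large and $n\ge N^\nu$, the above code has rate at least $C-N^{-\rho}$. Its error probability is at most $\exp(-N^\beta)$ for every tuple in $\mathcal W_S(Q,C)$. The encoder is deterministic, and encoding and decoding take $N(\log N)^{O(1)}$ operations.
\end{theorem}

\begin{proof}
Each of the $T-\Lambda$ BCH codewords carries at least $MC'-O(\Gamma\log N)$ bits, by Lemma~\ref{lem:polar}. Since $\Gamma/M=O(N^{-\rho-\eta}\log^3N)$, \eqref{eq:count} shows that the rate is at least
\[
C-O(N^{-\rho-\eta}\log^4N)\ge C-N^{-\rho}.
\]

To bound the error probability, fix the tuple of channels and the message bits that are not used for the seed. Suppose first that the seed is ideal and known to the decoder. By~\eqref{eq:exact} and Lemma~\ref{lem:polar}, the wiring satisfies $\sum_{e\in\mathcal I}Z(e)\le2\Gamma$ except with probability $\ell J3^{-\kappa}$. Fix such a wiring. This also fixes $X$.

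Let $\Lambda\le\tau<T$. The times in $(\tau-\Lambda,\tau]$ lie in $[0,T)$ and are distinct modulo $L$. They therefore use different shifts and dithers, and the pairs $(V,Y)$ at these times are independent. By Lemma~\ref{lem:time}, the decisions on the copies $(e,\tau)$, $e\in\mathcal I$, made from their true observations, err independently. By~\eqref{eq:basic}, the expected number of errors is at most $\Gamma$. By the Chernoff bound, there are more than $6\Gamma$ errors with probability at most $2^{-6\Gamma}$. If this happens for no $\tau$, then induction on $\tau$ shows that the decoder always uses the true observations and decodes every BCH codeword correctly.

The actual distribution of the seed costs a factor of at most $2$. Adding the error probability of the header gives the bound
\[
e^{-\kappa}+2\bigl(\ell J3^{-\kappa}+T2^{-6\Gamma}\bigr)\le\exp(-N^\beta).
\]

Finally, $O(TmM(D+1))=O(N\log^2N)$ wire copies are processed. The posterior of a kernel output is a ratio of sums of at most $2^\ell$ terms. Because $f$ is constant on intervals, the posterior of an output of a line node is a ratio of sums of at most $q$ terms. The algebraic codes add $N(\log N)^{O(1)}$ operations.
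\end{proof}

\begin{corollary}[\textbf{Arbitrarily-permuted channels}]
Fix $S$, and let $\mathcal W$ be any set of $S$-tuples of channels on $\mathcal X$ that is closed under permutations. Its capacity is
\[
C_{\mathcal W}=\max_Q\ \inf_{(W_s)\in\mathcal W}\ \frac1S\sum_{s=1}^SI(Q,W_s).
\]
If $C_{\mathcal W}>0$, it is achieved with the gap, error probability and complexity of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Achievability is Theorem~\ref{thm:main} with a maximizing $Q$. For the converse, let $Q_s$ be the average input distribution of word $s$, and let $\bar Q$ be the mean of the $Q_s$. By Fano's inequality, the rate of a reliable code is at most $\frac1S\sum_sI(Q_s,W_{\pi(s)})+o(1)$, for every tuple in $\mathcal W$ and every permutation $\pi$. Averaging over $\pi$ and using concavity gives the bound $\frac1S\sum_sI(\bar Q,W_s)+o(1)$.
\end{proof}

\begin{remark}[\textbf{On the scope of Theorem~\ref{thm:main}}]
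The model of~\cite{HSST} is the case in which $\mathcal W$ consists of the permutations of one tuple of binary-input symmetric channels. The condition $n\ge N^\nu$ is automatic for fixed $S$ and $\nu<1$, and it allows $S$ to be as large as $N^{1-\nu}$. Letting $\beta\to0$ gives the scaling exponent $3$, and letting $\rho\to0$ gives the error probability $\exp(-N^{1-o(1)})$. If the seed is drawn from private randomness of the encoder, the error bound holds for every individual message.
\end{remark}

\section{An Upper Bound for Successive Cancellation}\label{sec:converse}

It is shown next that the factor $3$ is forced already for one binary-input symmetric channel from a one-parameter family. The notation of Section~\ref{sec:scheme} is not used again until Remark~\ref{rem:tight}.

\subsection{Layered codes}

An \emph{SC code} of length $N$ consists of an invertible binary $N\times N$ matrix $G$ and a frozen set $\mathcal F\subseteq[N]$. Its rate is $1-|\mathcal F|/N$. Let $X$ be uniform on $\F_2^N$, let $U=GX$, and write $U^t=(U_1,\dots,U_t)$. The decoder is given the bits $U_i$, $i\in\mathcal F$. It decides the other bits in order, choosing the most likely value of $U_i$ given the channel output $Y$ and its values for $U^{i-1}$.

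\begin{definition}[\textbf{Layered code}]
A set $R\subseteq[N]$ with $|R|\ge2$ is a \emph{repetition set at time $t$} if $U^t$ determines $X_j+X_{j'}$ for all $j,j'\in R$, and $U^t$ is unchanged when all the bits in $R$ are flipped. An SC code is \emph{$(\ell,\gamma)$-layered} if it has at least $\gamma N$ disjoint repetition sets of size at most $\ell$, at arbitrary times.
\end{definition}

Suppose that a kernel is applied to a block of channel inputs, and that the decoder fixes all its outputs but the last before it uses the last. Then the support of the last column of the inverse kernel is a repetition set, provided that it is not a single point. For Ar\i kan's kernel this support is the whole pair. Thus Ar\i kan's codes, the staircase codes of~\cite{HU} and the rate-$1/2$ codes of~\cite{SW} are layered. The definition places no restriction on the later layers or on their complexity.

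Fix $0<C<1$, put $\xi=1-C$, and let $p\in(0,1/2)$ satisfy $h(p)=\xi$. In each use, the channel $W_\theta$ is a binary symmetric channel (BSC) with crossover probability $p$ with probability $\theta$. Otherwise it is an erasure channel with erasure probability $\xi$. The receiver is told which of the two was used. Every $W_\theta$ is symmetric and has capacity $C$.

\subsection{The bound}

\begin{theorem}[\textbf{The cost of universality}]\label{thm:converse}
Given $C$, $\ell$ and $\gamma>0$, there is $c>0$ such that the following holds for all sufficiently large $N$ and all $4\ln N\le\kappa\le N/\ln N$. If an $(\ell,\gamma)$-layered code has error probability at most $e^{-\kappa}$ on $W_\theta$ for every $\theta\in[\frac14,\frac34]$, then its rate is at most
\[
C-c\,(\kappa/N)^{1/3}.
\]
In particular, a gap $N^{-\rho}$ and an error probability $\exp(-N^\beta)$, with $0<\beta<1$, require $\beta+3\rho\le1$.
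\end{theorem}

\begin{proof}
Let $\Delta=|\mathcal F|-N\xi$, so that the rate is $C-\Delta/N$. Put $k=\lceil N^{2/3}\kappa^{1/3}\rceil$, so that $\kappa\le k=o(N)$. We assume that $\Delta\le c_0k$ and reach a contradiction when $c_0$ is small. The positive constants $c_1,c_2,c_3$ below do not depend on $c_0$.

Mark one coordinate $j$ in each repetition set, and let $t_j$ be the time of that set. Sort the marked coordinates by $t_j$. Divide the first $Bk$ of them into $B=\lfloor\gamma N/k\rfloor$ consecutive groups $\mathcal G_1,\dots,\mathcal G_B$ of size $k$. Choose times $s_0\le\dots\le s_B$ with $s_{b-1}\le t_j\le s_b$ for all $j\in\mathcal G_b$.

\emph{Step 1: a perturbed channel.} Each use of $W_\theta$ is in one of three states: BSC, erased, or noiseless. Fix $b$. On the coordinates in $\mathcal G_b$, move probability $\lambda$ from the noiseless state to the erased state, where
\[
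0\le\lambda\le\lambda_0=c_1\sqrt{\kappa/k}.
\]
Throughout, $\theta\in[\frac14,\frac34]$. For small $c_1$ the perturbation is well defined, and the likelihood ratio of the state vector has second moment $(1+O(\lambda^2))^k\le e^{\kappa/4}$.

For $i\notin\mathcal F$, the best guess of $U_i$ from $(Y,U^{i-1})$ errs with probability at most $e^{-\kappa}$ when $\lambda=0$, since such an error implies a block error. By the Cauchy--Schwarz inequality, it errs with probability at most $e^{-3\kappa/8}\le N^{-3/2}$ for every $\lambda\le\lambda_0$. Let $F_t(\theta,\lambda)=H(U^t\mid Y)$. Fano's inequality and $Nh(N^{-3/2})\le1$ give
\begin{equation}\label{eq:incr}
F_t-F_s\le|\mathcal F\cap(s,t]|+1\qquad(s\le t).
\end{equation}
Since $F_0=0$ and $F_N=N\xi+\lambda k\ge N\xi$, it follows that
\begin{equation}\label{eq:pinned}
|\mathcal F\cap[t]|-\Delta-1\le F_t(\theta,\lambda)\le|\mathcal F\cap[t]|+1 .
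\end{equation}

\emph{Step 2: two derivatives.} Let $Y_{-j}$ denote all outputs except the $j$-th, and put
\[
P_j(t)=\Pr(X_j=1\mid U^t,Y_{-j}),\qquad x_j(t)=\E\,h(P_j(t)).
\]
The quantity $x_j(t)$ is nonincreasing in $t$. Whatever channel is used at coordinate $j$,
\[
F_t=H(U^t\mid Y_{-j})-I(X_j;Y_j)+I(X_j;Y_j\mid U^t,Y_{-j}).
\]
The last two terms add up to $0$ in the erased state and to $x_j(t)-1$ in the noiseless state. In the BSC state they add up to $\E\,h(P_j(t)*p)-1$, where $y*p=y(1-p)+(1-y)p$. Now $F_t$ is multilinear in the state distributions of the coordinates. Hence
\begin{equation}\label{eq:deriv}
\frac{\partial F_t}{\partial\lambda}=\sum_{j\in\mathcal G_b}\bigl(1-x_j(t)\bigr),\qquad
\frac{\partial F_t}{\partial\theta}=-\sum_{j=1}^N\E\,\psi(P_j(t)),
\end{equation}
where $\psi(y)=\xi+(1-\xi)h(y)-h(y*p)$.

By Mrs.\ Gerber's lemma~\cite{WZ}, $h(y*p)$ is a convex function of $h(y)$. So $\psi$ is a concave function of $h(y)$, and it vanishes when $h(y)$ is $0$ or $1$. It is positive for small $y>0$, because $h(y)/y\to\infty$. Thus $\psi(y)>0$ for all $y\notin\{0,\frac12,1\}$. From~\eqref{eq:pinned} and~\eqref{eq:deriv}, for all $t$ and $\lambda$,
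\begin{equation}\label{eq:soft}
\int_{1/4}^{3/4}\sum_j\E\,\psi(P_j(t))\,d\theta\le\Delta+2 .
\end{equation}

\emph{Step 3: the marked coordinates.} Let $j$ be marked, and put $x_*=(\xi/4)^{\ell-1}$. With probability at least $x_*$, all the other coordinates of its repetition set are erased. In that case the flipping symmetry gives $P_j(t_j)=\frac12$. Therefore
\begin{equation}\label{eq:before}
x_j(t)\ge x_*\qquad\text{for }t\le t_j .
\end{equation}
We claim that
\begin{equation}\label{eq:after}
t\ge t_j\ \text{ and }\ x_j(t)\ge x_*/2\quad\Longrightarrow\quad\E\,\psi(P_j(t))\ge c_2 .
\end{equation}
Let $j'$ be another coordinate of the same set. Let $P'$ be the posterior of $X_j$ given $U^t$ and all outputs except $Y_j$ and $Y_{j'}$. Then $\E\,h(P')\ge x_*/2$, so $h(P')\ge x_*/4$ with probability at least $x_*/4$. On this event the log-likelihood ratio of $P'$ is bounded by a constant.

Since $U^t$ determines $X_j+X_{j'}$, the output $Y_{j'}$ is a further observation of $X_j$, with independent noise. With conditional probability at least $p/4$, it comes from the BSC and moves the log-likelihood ratio away from zero by $\log\frac{1-p}p$. Then $P_j(t)$ lies in a fixed compact set that avoids $0$, $\frac12$ and $1$. This proves~\eqref{eq:after}.

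\emph{Step 4: the loss in each interval.} By~\eqref{eq:soft} and~\eqref{eq:after}, the number of $j\in\mathcal G_b$ with $x_j(s_b)\ge x_*/2$ has integral over $\theta$ at most $(\Delta+2)/c_2$. This is at most $k/4$ when $c_0$ is small. For every other $j\in\mathcal G_b$, \eqref{eq:before} gives $x_j(s_{b-1})-x_j(s_b)\ge x_*/2$, and this difference is never negative. So by~\eqref{eq:deriv}, for every $\lambda\le\lambda_0$,
\[
\int_{1/4}^{3/4}\frac{\partial}{\partial\lambda}\bigl(F_{s_b}-F_{s_{b-1}}\bigr)\,d\theta\ge\frac{x_*}2\Bigl(\frac k2-\frac k4\Bigr)=\frac{x_*k}8 .
\]
Integrating over $\lambda$, and applying~\eqref{eq:incr} at $\lambda=\lambda_0$, gives
\[
2\int_{1/4}^{3/4}\bigl(F_{s_b}(\theta,0)-F_{s_{b-1}}(\theta,0)\bigr)\,d\theta\le|\mathcal F\cap(s_{b-1},s_b]|+1-\frac{\lambda_0x_*k}4 .
\]
At $\lambda=0$ the channel does not depend on $b$, so the left sides telescope. By~\eqref{eq:pinned}, their sum is at least $|\mathcal F\cap(s_0,s_B]|-\Delta-2$. Consequently
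\[
\Delta+2+B\ge\frac{B\lambda_0x_*k}4\ge\frac{\gamma c_1x_*}8\,N\sqrt{\kappa/k}\ge c_3k .
\]
Since $B\le N/k=o(k)$, this contradicts $\Delta\le c_0k$ when $c_0<c_3/2$.
\end{proof}

\begin{remark}[\textbf{On the tightness of the bound}]\label{rem:tight}
The range $\beta+3\rho<1$ is attained within the class of layered codes. In Section~\ref{sec:scheme}, take $S=1$, uniform binary inputs and $m=1$, and omit the header, the shifts and the dithers. List the terminal copies by the ends of their lives. At each time, replace those in $\mathcal I$ by the BCH parity checks followed by the information bits. Delete every entry that, as a function of the $MT$ transmitted bits, depends linearly on earlier entries. Freezing all entries except the information bits gives an SC code.

Consider a copy of a kernel node whose inputs have level $0$. The entries whose lives end before the life of its last output begins determine its other outputs, and they do not involve the last one. The last column of the inverse kernel has weight $1$ only with probability $\ell/(2^\ell-1)$. So the code is $(\ell,1/(2\ell))$-layered except with probability $e^{-\Omega(M)}$.

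The proof of Theorem~\ref{thm:main} bounds the error probability of each SC decision on each $W_\theta$, $0\le\theta\le1$, on average over the wiring. For a fixed wiring and length $N'=MT$, the block error probability has the form $\sum_ja_j\binom{N'}j\theta^j(1-\theta)^{N'-j}$ with $a_j\ge0$. It is therefore at most $N'+1$ times its integral over $[0,1]$. Hence one wiring serves all $\theta$, at the cost of a polynomial factor in the error probability, which the slack $\eta$ absorbs.
\end{remark}

\section{Summary and Conclusions}\label{sec:summary}

The capacity of parallel discrete memoryless channels can be achieved with quasi-linear complexity when the encoder knows only an input distribution and a bound on the sum of the mutual informations. No symmetry or ordering of the channels is needed. The gap $N^{-\rho}$ and the error probability $\exp(-N^\beta)$ are attained together whenever $\beta+3\rho<1$. Up to its boundary, this is the exact range for universal layered codes under SC decoding. It is strictly smaller than the range $\beta+2\rho<1$ for channels that are known up to a permutation.

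Two questions are left open.
\begin{enumerate}
\item Other decoders. Theorem~\ref{thm:converse} assumes SC decoding in an order that does not depend on the channel. It does not exclude a universal scaling exponent below $3$ for list decoding, for channel-dependent orders, or for other polynomial-time algorithms.
\item Short words. Theorem~\ref{thm:main} requires each channel to be used somewhat more than $N^\rho$ times. Smaller values of $n$, down to $n=1$, are not covered.
\end{enumerate}

\appendix[Proof of Lemma~\ref{lem:kernel}]

Let $P(x)=\Pr(X=x\mid O_1,\dots,O_\ell)$, which is a product distribution on $\F_2^\ell$, and let $\hat P(v)=\sum_xP(x)(-1)^{v\cdot x}$. For $u\in\F_2^{i-1}$ and $a\in\F_2$, let $P_i(u,a)$ be the sum of $P(x)$ over all $x$ such that $Gx$ begins with $(u,a)$. For a fixed kernel,
\[
Z_i=2\,\E\sum_u\sqrt{P_i(u,0)P_i(u,1)},\qquad K_i=\E\sum_u|P_i(u,0)-P_i(u,1)| .
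\]
The Hamming weight is denoted by $|\cdot|$.

\emph{Part 1.} Let $\mathcal D_i$ be the set of $d$ such that $Gd$ begins with $i-1$ zeros followed by a one. Subadditivity of the square root gives
\[
Z_i\le\sum_{d\in\mathcal D_i}\E\sum_x\sqrt{P(x)P(x+d)}=\sum_{d\in\mathcal D_i}Z^{|d|}.
\]
For $d\ne0$, the vector $Gd$ is uniform on the nonzero vectors, so $\Pr(d\in\mathcal D_i)\le2^{1-i}$. For $Z\le1/\ell$ this gives
\[
\E Z_i\le2^{1-i}\bigl((1+Z)^\ell-1\bigr)\le2^{2-i}\ell Z .
\]
Both claims follow, since $2^{-r}$ is smaller than any fixed power of $1/\ell$ for large $\ell$.

\emph{Part 2.} Let $g_1,\dots,g_\ell$ be the rows of $G$, and let $\mathcal V_i=g_i+\operatorname{span}(g_1,\dots,g_{i-1})$. The Fourier coefficients of the function $u\mapsto P_i(u,0)-P_i(u,1)$ are the numbers $\hat P(v)$, $v\in\mathcal V_i$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:parseval}
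\sum_u|P_i(u,0)-P_i(u,1)|\le\Bigl(\sum_{v\in\mathcal V_i}\hat P(v)^2\Bigr)^{1/2}\le\sum_{v\in\mathcal V_i}|\hat P(v)| .
\end{equation}
This holds for any real function in place of $P$. We have $\E|\hat P(v)|=K^{|v|}$, and $\Pr(v\in\mathcal V_i)\le2^{i-\ell}$ for $v\ne0$, while $0\notin\mathcal V_i$. So $\E K_i\le2^{i-\ell+1}\ell K$ for $K\le1/\ell$, and both claims follow.

\emph{Part 3.} The variable $-\log P(X)$ is a sum of $\ell$ i.i.d.\ nonnegative terms with mean $H$. Each term exceeds $a$ with probability at most $2^{1-a}$, so each of its moments is bounded independently of the source. Let $\epsilon$ be the probability that the sum deviates from $\ell H$ by more than $w/8$. By the Marcinkiewicz--Zygmund inequality, $\epsilon=O_s((\sqrt\ell/w)^s)=O_s(\ell^{-s/A})$ for every fixed $s$, uniformly in the source.

Let $i\ge\ell H+w/4$. At most $2^{\ell H+w/8}$ vectors $x$ have $P(x)\ge2^{-\ell H-w/8}$, and $X$ is among them except with probability $\epsilon$. For each such $x\ne X$, the vectors $Gx$ and $GX$ agree in their first $i-1$ entries with probability at most $2^{1-i}$. Hence $X$, and with it $U_i$, can be identified with average error probability at most $\epsilon+2^{1-w/8}$. By~\eqref{eq:basic} and Jensen's inequality,
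\[
\E Z_i\le2\bigl(\epsilon+2^{1-w/8}\bigr)^{1/2}.
\]

Let $i\le\ell H-w/4$. Let $P'$ agree with $P$ where $P(x)\le2^{-\ell H+w/8}$ and vanish elsewhere. The difference $P-P'$ contributes at most $\epsilon$ to $K_i$. Also,
\[
\sum_v\widehat{P'}(v)^2=2^\ell\sum_xP'(x)^2\le2^{\ell-\ell H+w/8}.
\]
Applying the first inequality in~\eqref{eq:parseval} to $P'$ and averaging over $G$ gives
\[
\E K_i\le\epsilon+\bigl(2^{i-\ell H+w/8}\bigr)^{1/2}\le\epsilon+2^{-w/16}.
\]
Both bounds are below $\ell^{-3A}/12$ for large $\ell$. \qed

\end{document}
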